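\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\h}{\mathcal H}
\newcommand{\Leb}{\mathcal L}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A short construction of PI spaces]{A short construction of PI spaces with analytic dimension $1$ and arbitrary topological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

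\begin{abstract}
Kleiner and Schioppa proved that a PI space of analytic dimension $1$ can have any topological dimension $n$. We give a short proof of their theorem, including its assertions about Alberti representations and Gromov--Hausdorff limits, that treats all $n$ at once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A PI space is a doubling metric measure space that supports a Poincar\'e inequality \cite{HK}. Cheeger showed that Lipschitz functions on such a space are differentiable almost everywhere with respect to suitable Lipschitz charts \cite{Ch}. The largest dimension of a chart is called the \emph{analytic dimension}. Examples show that it is only loosely tied to other notions of dimension:
\begin{enumerate}
\item The Heisenberg group has analytic dimension $2$, topological dimension $3$ and Hausdorff dimension $4$.
\item The spaces of Bourdon--Pajot \cite{BP} and Laakso \cite{La} have analytic and topological dimension $1$, and arbitrarily large Hausdorff dimension.
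\item The spaces of Kleiner--Schioppa \cite{KS} have analytic dimension $1$ and arbitrary topological dimension.
\item The manifolds of Eriksson-Bique--Le Donne \cite{EL} have analytic dimension $2$, and may have non-integer Hausdorff dimension.
\end{enumerate}

This paper gives a short proof of the main theorem of \cite{KS}, in the following form. For $0<\al<1$ and $p,p'\in\R^n$ put
$$
d_\al(p,p')=|p_1-p_1'|+\sum_{i=2}^n|p_i-p_i'|^\al .
$$
A line is \emph{horizontal} if it is parallel to the first axis. A Lipschitz map is \emph{David--Semmes regular} if, for some $C$, the preimage of any ball of radius $r$ is covered by $C$ balls of radius $Cr$.

\begin{theorem}\label{thm_main}
Let $n\geq 2$, $1-\frac1n<\al<1$ and $Q=1+\frac{n-1}{\al}$. There is a complete metric space $X$, self-similar in the sense that some bijection of $X$ multiplies all distances by a constant $m>1$, with the following properties.
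\begin{enumerate}
\item $X$ is the image of a David--Semmes regular map $\pi:(\R^n,d_\al)\to X$. The pushforward $\mu=\pi_\#\Leb^n$ of Lebesgue measure is Ahlfors $Q$-regular, and is comparable to the Hausdorff measure $\h^Q$.
\item The topological and Assouad--Nagata dimensions of $X$ equal $n$.
\item $(X,\h^Q)$ supports a $(1,1)$-Poincar\'e inequality.
\item One Lipschitz function $\xi:X\to\R$ is a chart for the whole of $(X,\h^Q)$. In particular the analytic dimension is $1$.
\item The images under $\pi$ of the horizontal lines, with Lebesgue measure on the set of lines, form a universal Alberti representation of $\mu$ in the sense of \cite{Ba}.
\item Let $Z$ be a pointed Gromov--Hausdorff limit of $(\lambda_\nu X,p_\nu)$, where $\lambda_\nu>0$ and $p_\nu\in X$ are arbitrary. Then $Z$ satisfies (2)--(4), and it is covered by the images of at most $9^{n-1}$ David--Semmes regular maps $(\R^n,d_\al)\to Z$.
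\end{enumerate}
\end{theorem}

For $n=1$ one takes $X=\R$. Theorem \ref{thm_main} contains \cite[Theorem 1.1]{KS}, which asserts the same for some $\al$. (The last clause of (6) is printed there with the original space in place of $Z$; the version above is the one treated in \cite[Section 9]{KS}.) Our range of $\al$ allows any Hausdorff dimension $Q\in(n,n+1)$.

The proof in \cite{KS} represents the space as a direct limit of cell complexes. It bounds distances from below by a surgery on minimal chains of cells, builds the Assouad--Nagata covers cell by cell, and derives the Poincar\'e inequality from pencils of curves that follow strings of galleries. It is written out for $n=2$, and the changes for $n>2$ are indicated. We glue $\R^n$ to itself by a different rule, and need no cell complexes, galleries or pencils. We do not treat the more general direct systems of \cite[Section 11]{KS}.

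Several ideas below are borrowed. From \cite{KS} we take the scheme of gluing a partial snowflake along $m$-adic hyperplanes in three staggered patterns, the use of finite fibers to bound the dimension from below, and the choice of the horizontal derivative as the differential. That scheme descends from \cite{La}, and related chain metrics appear in \cite{LLR}. Lemma \ref{lem_nagata} is a special case of a theorem of Le Donne and Rajala \cite{LR}. Lemma \ref{lem_box} adapts the translation argument of Varopoulos \cite{Va}; see also \cite{LM,EL}, and see \cite{EPS} for a proof without pencils in Laakso's spaces. The only results we use without proof are standard facts about measure, dimension and ultralimits, which are recalled where they occur.

\subsection*{Organization of the paper}
Section \ref{sec_overview} defines $X$ and outlines the argument. Section \ref{sec_metric} proves the distance estimate and extracts five properties of $\pi$. Sections \ref{sec_dim}--\ref{sec_analytic} deduce (1)--(5) from those properties, and Section \ref{sec_limits} proves (6).

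\section{Overview of the proof of Theorem \ref{thm_main}}\label{sec_overview}

\noindent{\bf Standing assumptions:}
Fix $n$, $\al$, $Q$ as in Theorem \ref{thm_main}, and note that $Q<n+1$. Put $k=n-1$. Fix an integer $m\geq4$ so large that
$$
M:=m^{1/\al}\geq 24m .
$$
The number $M$ need not be an integer.

\subsection*{The partial snowflake}
We write points of $\R^n$ as $(x,y)\in\R\times\R^k$. Let $|y|$ be the maximum norm and $e_1,\dots,e_k$ the standard basis of $\R^k$. Cubes are closed and parallel to the axes. In place of $d_\al$ we use
$$
\rho\big((x,y),(x',y')\big)=\max\{|x-x'|,\,|y-y'|^\al\},
$$
which satisfies $\rho\leq d_\al\leq n\rho$. A \emph{box} of radius $r$ is a closed $\rho$-ball of radius $r$. Its Lebesgue measure is $2^nr^Q$.

\subsection*{The definition of $X$}
Let $\phi:\R\to\R$ be the zigzag function given by
$$
\phi(s)=\begin{cases} s,&0\leq s\leq1,\\ 2-s,&1\leq s\leq 2,\\ s-2,&2\leq s\leq3,\end{cases}
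\qquad\quad \phi(s+3)=\phi(s)+1 .
$$
A \emph{wall of level $j\in\Z$} is a number $t=bm^{-j}$ with $b\in\Z\setminus m\Z$. Thus the walls of level at most $j$ are the nonzero elements of $m^{-j}\Z$. The \emph{fold} at this wall is the map $f_t:\R^k\to\R^k$,
$$
f_t(y)=M^{-j}\big(\phi(M^jy_1-b),\dots,\phi(M^jy_k-b)\big).
$$
We also put $f_0=\id$.

A \emph{chain} is a finite sequence of points of $\R^n$. A pair of consecutive points is a \emph{jump} if it has the form $(t,y),(t,y')$, where $t$ is a wall and $f_t(y)=f_t(y')$. The level of the jump is the level of $t$. Any other consecutive pair $p,p'$ is a \emph{step}. The \emph{cost} of a chain is the sum of $\rho(p,p')$ over its steps.

The infimal cost of a chain between two points is a pseudodistance on $\R^n$. Let $(X,d)$ be the metric space obtained by identifying points at pseudodistance zero, and let $\pi:\R^n\to X$ be the quotient map.

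Since $f_{mt}(My)=Mf_t(y)$, the map $(x,y)\mapsto(mx,My)$ permutes the jumps. It also multiplies $\rho$ by $m$. Hence it induces a bijection of $X$ that multiplies $d$ by $m$, and $X$ is self-similar.

\subsection*{Discussion of the proof}
The main point is that the jumps do not collapse too much. A chain of cost less than $m^{-j}$ meets at most one wall $t$ of level at most $j$. Jumps at that wall may move $y$ very far, but they do not move $f_t(y)$ at all. So we follow $f_t(y)$ along the chain instead of $y$, and an induction on $j$ controls the finer jumps. This is the reason for gluing along the fibers of a Lipschitz map. Regularity of $\pi$ follows, and the upper bound on the dimension then comes from the inequality $Q<n+1$ alone.

For the analysis, we observe that the horizontal lines at heights $y$ and $y+2M^{-j}e_i$ meet in $X$ at intervals of order $m^{-j}$. Expanding a vertical translation in base $M$, we obtain a Poincar\'e inequality that involves only horizontal derivatives. This one inequality gives (3), (4) and (5).

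The properties of $\pi$ used in these arguments pass to limits, provided one allows several copies of $\R^n$ as the domain. So the same arguments prove (6).

\subsection*{Notational conventions}
The letter $C$ and the constants implicit in $\lesssim$ and $\approx$ depend only on $n,\al,m$. Balls $B(z,r)$ are open. If $B$ is a ball or a box, then $CB$ has the same center and $C$ times the radius, and $u_B$ is the mean of $u$ over $B$. Integrals with no measure indicated are Lebesgue integrals.

\section{Metric structure}\label{sec_metric}

We begin with the properties of a single fold.

\begin{lemma}[Properties of $f_t$]\label{lem_fold}
Let $t=bm^{-j}$ be a wall of level $j$.
\begin{enumerate}
\item $f_t$ is $1$-Lipschitz, and $|y-y'|\leq 3|f_t(y)-f_t(y')|+4M^{-j}$.
\item If $M^jy_i-b\in[0,1]+3\Z$, then $f_t(y+2M^{-j}e_i)=f_t(y)$.
\item Let $K'$ be a cube of side $\delta\leq M^{-j}$. Then $K'=f_t(K)$ for some cube $K$ of side $\delta$, and $f_t^{-1}(K')$ is covered by $9^k$ cubes of side $\delta$.
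\end{enumerate}
\end{lemma}

\begin{proof}
Working in each coordinate and rescaling, we need only consider $\phi$. It has slopes $\pm1$ and satisfies $|3\phi(s)-s|\leq2$, which gives (1). Part (2) is read off from the definition.

For (3), let $J$ be an interval of length $\delta\leq1$. It lies in $[a-1,a+1]$ for some $a\in\Z$, and $\phi$ maps $[3a-1,3a+1]$ onto $[a-1,a+1]$ by a translation. This gives $K$. Next, $\phi$ maps each interval $[c,c+1]$, $c\in\Z$, isometrically onto $[\lfloor c/3\rfloor,\lfloor c/3\rfloor+1]$. So $\phi^{-1}(J)$ meets at most nine intervals $[c,c+1]$, each in an interval of length at most $\delta$.
\end{proof}

The next proposition is our only lower bound for distances in $X$.

\begin{proposition}\label{prop_chain}
Let $j\in\Z$, and consider a chain from $(x,y)$ to $(x',y')$ of cost at most $\frac14m^{-j}$. Let $F:\R^k\to\R^k$ be a $1$-Lipschitz map such that $F(v)=F(v')$ for every jump $(t,v),(t,v')$ of level at most $j$ in the chain. Then
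$$
|F(y)-F(y')|\leq\tfrac12M^{-j}.
$$
\end{proposition}

\begin{proof}
A step of cost $c$ changes $F$ by at most $c^{1/\al}$. Since $1/\al>1$, the changes over all the steps add up to at most $(\frac14m^{-j})^{1/\al}\leq\frac14M^{-j}$. This proves the proposition if every jump has level at most $j$. We now fix an upper bound for the levels of the jumps, and argue by downward induction on $j$.

Call the longest initial subchain of cost at most $\frac14m^{-j-1}$ a \emph{block}; it may be a single point. If it is not the whole chain, it is followed by a step. Skip that step and repeat with the rest of the chain. A block and the step after it together cost more than $\frac14m^{-j-1}$. So fewer than $m$ steps are skipped, and there are at most $m$ blocks.

Consider a block from $(s,v)$ to $(s',v')$. If it has no jump of level $j+1$, the inductive hypothesis applies to $F$ and gives $|F(v)-F(v')|\leq\frac12M^{-j-1}$. Suppose instead that it has a jump at a wall $t$ of level $j+1$. The first coordinate varies by less than $m^{-j-1}$ along the block, so all its jumps of level at most $j+1$ are at $t$. The inductive hypothesis therefore applies to $f_t$, and Lemma \ref{lem_fold}(1) gives
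$$
|F(v)-F(v')|\leq|v-v'|\leq\big(\tfrac32+4\big)M^{-j-1}\leq 6M^{-j-1}.
$$
Summing over the skipped steps and the blocks, and using $M\geq24m$, we get
\[
|F(y)-F(y')|\leq\tfrac14M^{-j}+6mM^{-j-1}\leq\tfrac12M^{-j}.\qedhere
\]
\end{proof}

We now list the properties of $\pi$ from which the theorem will follow. Put $N=9^k$ and $\Lambda=4m$.

\begin{definition}\label{def_adm}
Let $Y$ be a nonempty disjoint union of copies of $\R^k$, at infinite distance from each other. Give $W=\R\times Y$ the distance $\rho$ and Lebesgue measure. We call the components of $W$ \emph{sheets}. A $1$-Lipschitz map $\pi$ from $W$ onto a metric space $Z$ is \emph{admissible} if the following hold.
\begin{description}
\item[(A1)] There is a $1$-Lipschitz function $\xi:Z\to\R$ with $\xi(\pi(x,y))=x$.
\item[(A2)] (Regularity) The preimage of any ball $B(z,r)$ is covered by $N$ boxes of radius $\Lambda r$.
\item[(A3)] (Gates) For any ball $B=B(z,r)$ there is $(t,v)\in W$ with $|t-\xi(z)|\leq\Lambda r$ such that, whenever $(x,y)\in\pi^{-1}(B)$, we have $\pi(t,y)=\pi(t,y')$ for some $y'$ with $|y'-v|^\al\leq\Lambda r$.
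\item[(A4)] (Crossings) For all $(x,y)\in W$, $j\in\Z$ and $1\leq i\leq k$, there is $t$ with $|t-x|\leq m^{1-j}$ and $\pi(t,y)=\pi(t,y+2M^{-j}e_i)$.
\item[(A5)] $\pi$ is injective on $(\R\setminus T)\times Y$ for some countable set $T\subset\R$.
\end{description}
\end{definition}

By (A1), each curve $\gamma_y(s)=\pi(s,y)$ is a unit speed geodesic. Condition (A3) says that those which meet $B$ all pass through the image of a single vertical cube, even if $\pi^{-1}(B)$ has several distant pieces.

\begin{corollary}\label{cor_adm}
The quotient map $\pi:\R^n\to X$ is admissible. Moreover, for every $j\in\Z$,
\begin{equation}\label{eq_inj}
2\,d\big(\pi(x,y),\pi(x,y')\big)<\dist(x,m^{-j}\Z)\ \Longrightarrow\ |y-y'|\leq M^{-j}.
\end{equation}
\end{corollary}

\begin{proof}
Clearly $\pi$ is $1$-Lipschitz and onto. Along a chain the first coordinate changes by at most the cost, which gives (A1).

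(A2) and (A3). Let $z=\pi(x_0,y_0)$, and choose $j$ with $4r\leq m^{-j}<\Lambda r$. Let $t$ be a point of $m^{-j}\Z$ nearest to $x_0$, and let $K'$ be the cube of side $M^{-j}$ centered at $f_t(y_0)$. In a chain from $(x_0,y_0)$ of cost less than $r$, every jump of level at most $j$ is at $t$. Proposition \ref{prop_chain} with $F=f_t$ therefore gives
$$
\pi^{-1}(B(z,r))\subset[x_0-r,x_0+r]\times f_t^{-1}(K').
$$
Either $t=0$ or $t$ has level at most $j$, so the conclusions of Lemma \ref{lem_fold}(3) hold for $K'$. The cover of $f_t^{-1}(K')$ gives (A2). Since $f_t(y)=f_t(y')$ implies $\pi(t,y)=\pi(t,y')$, we get (A3) by taking $v$ to be the center of $K$.

(A4). Choose $b_0\in m\Z$ with $b_0\leq m^jx<b_0+m$. One of the integers $b=b_0+1,b_0+2,b_0+3$ satisfies $M^jy_i-b\in[0,1]+3\Z$. As $m\geq4$, the number $t=bm^{-j}$ is a wall of level $j$ with $|t-x|\leq m^{1-j}$. Now apply Lemma \ref{lem_fold}(2).

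(A5). A chain from $(x,y)$ of cost less than $\frac12\dist(x,m^{-j}\Z)\leq\frac14m^{-j}$ has no jump of level at most $j$. So Proposition \ref{prop_chain} with $F=\id$ gives \eqref{eq_inj}. Together with (A1), this gives (A5) for $T=\bigcup_jm^{-j}\Z$.
\end{proof}

\section{Ahlfors regularity and the dimension bounds}\label{sec_dim}

From here through Section \ref{sec_analytic}, $\pi:W\to Z$ is any admissible map and $\mu=\pi_\#\Leb^n$. In this section we prove completeness and parts (1) and (2) of Theorem \ref{thm_main}.

\begin{lemma}\label{lem_regular}
\mbox{}
\begin{enumerate}
\item $W$ has at most $N$ sheets, and $\pi$ is David--Semmes regular on each of them. The map $\pi$ is proper, and $Z$ is complete.
\item $\mu(B(z,r))\approx r^Q$ for all $z$ and $r$, and $\mu\approx\h^Q$.
\item $Z$ has topological dimension at least $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). A ball that met the images of $N+1$ sheets would violate (A2). Regularity is (A2) itself. Also by (A2), a closed bounded subset of $Z$ has compact preimage, and is therefore compact.

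(2). The preimage of $B(z,r)$ contains a box of radius $r/2$ and lies in $N$ boxes of radius $\Lambda r$. Any Borel measure with $\mu(B(z,r))\approx r^Q$ is comparable to $\h^Q$ \cite[Chapter 8]{He}.

(3). By a theorem of Hurewicz, a continuous map between compact metric spaces with finite fibers cannot lower the topological dimension \cite[Theorem VI 7]{HW}. By (A2) the fibers of $\pi$ have at most $N$ points, so this applies to the restriction of $\pi$ to a box.
\end{proof}

A metric space has \emph{Assouad--Nagata dimension} at most $n$ if, for some $c$ and all $r>0$, it has a cover by sets of diameter at most $cr$ such that each ball of radius $r$ meets at most $n+1$ of them. The topological dimension is then at most $n$ as well \cite[Theorem 2.2]{LS}. The next lemma is a case of \cite[Theorem 1.1]{LR}. We include a proof, for which we claim no originality.

\begin{lemma}\label{lem_nagata}
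$Z$ has Assouad--Nagata dimension at most $n$.
\end{lemma}

\begin{proof}
We use only that $Z$ is Ahlfors $Q$-regular with $Q<n+1$. This hypothesis is scale invariant. So it suffices to find $\eps>0$, depending only on $n$, $Q$ and the regularity constant, and a cover by sets of diameter at most $5$ such that each ball of radius $\eps$ meets at most $n+1$ of them.

Let $\eps=1/(4\ell)$ with $\ell$ a large integer. Let $P$ be a maximal $1$-separated set and $S_0$ a maximal $\eps$-separated set. For $S\subset S_0$, let $L(S)$ be the largest number of points of $S$ in a ball of radius $2$. Comparing volumes, $L(S_0)\lesssim\eps^{-Q}$, and a ball of radius $4$ contains at most $C$ points of $P$.

Suppose $S_i$ is defined. For each $p\in P$, divide $B(p,2)\setminus B(p,1)$ into $\ell$ annuli of the form $B(p,s+4\eps)\setminus B(p,s)$, and choose one, $A_{i,p}$, with at most $4\eps L(S_i)$ points of $S_i$. Put $S_{i+1}=S_i\cap\bigcup_pA_{i,p}$. Then $L(S_{i+1})\lesssim\eps L(S_i)$, so $L(S_{n+1})\lesssim\eps^{n+1-Q}$. For small $\eps$ this forces $S_{n+1}=\emptyset$.

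For $0\leq i\leq n$, join two points of $S_i\setminus S_{i+1}$ by an edge if their distance is less than $4\eps$. A component of this graph meets $B(p,1)$ for some $p\in P$ and cannot cross $A_{i,p}$, so it lies in $B(p,2)$. The open $\eps$-neighborhoods of all the components cover $Z$ and have diameter at most $5$. A ball of radius $\eps$ meets at most one of them for each $i$.
\end{proof}

\section{The Poincar\'e inequality}\label{sec_pi}

Let $u:Z\to\R$ be a locally integrable Borel function and $g:Z\to[0,\infty]$ a Borel function. Write $U=u\circ\pi$ and $G=g\circ\pi$. Throughout this section we assume that $g$ is a \emph{horizontal upper gradient} of $u$, meaning that
\begin{equation}\label{eq_hug}
|U(x',y)-U(x,y)|\leq\int_x^{x'}G(s,y)\,ds\qquad(x<x',\ y\in Y).
\end{equation}
Every upper gradient has this property, since the curves $\gamma_y$ have unit speed. We first work in a box.

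\begin{lemma}\label{lem_box}
If $R\subset W$ is a box of radius $r$, then
$$
\int_R|U-U_R|\lesssim r\int_{CR}G .
$$
\end{lemma}

\begin{proof}
Identify the sheet of $R$ with $\R^n$, and put $\|h\|=\rho(0,h)$. Call a vector \emph{elementary} if it has the form $(s,0)$ or $(0,\pm2M^{-j}e_i)$. For elementary $h$ and every $p$,
\begin{equation}\label{eq_elem}
|U(p+h)-U(p)|\leq\int_{|s|\leq m\|h\|}\big[G(p+(s,0))+G(p+h+(s,0))\big]\,ds .
\end{equation}
For horizontal $h$ this follows from \eqref{eq_hug}. For vertical $h$ we have $m\|h\|\geq m^{1-j}$, and we apply \eqref{eq_hug} on the lines through $p$ and $p+h$, up to the crossing given by (A4).

Now let $h$ be any vector with $\|h\|\leq2r$. By the greedy algorithm, each of its vertical coordinates has the form $\pm2\sum_jc_jM^{-j}$ with integers $0\leq c_j<M$, where only indices with $m^{-j}\leq2r$ occur. So $h$ is a series $h_1+h_2+\cdots$ of elementary vectors with
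$$
\sum_l\|h_l\|\leq2r+kM\sum_{m^{-j}\leq2r}2m^{-j}\lesssim r .
$$
Apply \eqref{eq_elem} to $h_l$ at the point $p+h_1+\dots+h_{l-1}$, integrate over $p\in R$, and sum over $l$. All the points involved lie in $CR$. Translations preserve Lebesgue measure and act continuously on $L^1_{\rm loc}$, so we obtain
$$
\int_R|U(p+h)-U(p)|\,dp\leq\sum_l4m\|h_l\|\int_{CR}G\lesssim r\int_{CR}G .
$$
The lemma follows, because
\[
\int_R|U-U_R|\leq2^Q\fint_{\|h\|\leq2r}\int_R|U(p+h)-U(p)|\,dp\,dh.\qedhere
\]
\end{proof}

Gates let us pass from boxes to balls.

\begin{theorem}\label{thm_pi}
For every ball $B=B(z,r)$ in $Z$,
$$
\fint_B|u-u_B|\,d\mu\lesssim r\fint_{CB}g\,d\mu .
$$
The same holds with $\h^Q$ in place of $\mu$. In particular $(Z,\h^Q)$ supports a $(1,1)$-Poincar\'e inequality.
\end{theorem}

\begin{proof}
Take $(t,v)$ from (A3), and put
$$
I=[\xi(z)-\Lambda r,\,\xi(z)+\Lambda r],\qquad K=\{y:|y-v|^\al\leq\Lambda r\}.
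$$
Then $t\in I$, and $R=I\times K$ is a box. Put $c=U_R$ and $\psi(y)=\pi(t,y)$. Let $E\subset Y$ be the projection of the open set $\pi^{-1}(B)$. Then $\pi^{-1}(B)\subset I\times E$, and (A3) says that $\psi(E)\subset\psi(K)$.

For every $S\subset Y$ we have the outer measure bound $\Leb^k(\psi^{-1}(\psi(S)))\lesssim\Leb^k(S)$. Indeed, if $S$ is a cube of side $\delta$, then $\psi(S)$ lies in a ball of radius $2\delta^\al$, and (A2) applies. The general case follows by covering $S$ with cubes. Now take $S=\{y\in K:|u(\psi(y))-c|>\lambda\}$. The set $\psi^{-1}(\psi(S))$ contains $\{y\in E:|u(\psi(y))-c|>\lambda\}$, so integration in $\lambda$ gives
\begin{equation}\label{eq_gate}
\int_E|U(t,y)-c|\,dy\lesssim\int_K|U(t,y)-c|\,dy .
\end{equation}

By \eqref{eq_hug}, $|U(x,y)-U(t,y)|\leq\int_IG(s,y)\,ds$ for all $x\in I$ and $y\in Y$. Hence
\begin{align*}
\int_B|u-c|\,d\mu&\leq|I|\int_E|U(t,y)-c|\,dy+|I|\int_{I\times E}G,\\
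|I|\int_K|U(t,y)-c|\,dy&\leq\int_R|U-c|+|I|\int_RG\lesssim r\int_{CR}G,
\end{align*}
where the last inequality uses Lemma \ref{lem_box}. The set $\pi(I\times E)$ lies within $2\Lambda r$ of $B$. The set $\pi(CR)$ meets it and has diameter $\lesssim r$. After enlarging $C$, these two inequalities and \eqref{eq_gate} therefore give
$$
\int_B|u-c|\,d\mu\lesssim r\int_{CB}g\,d\mu .
$$
By Lemma \ref{lem_regular}(2) we may pass to averages, for either measure. Replacing $c$ by $u_B$ at most doubles the left side.
\end{proof}

\section{The analytic dimension}\label{sec_analytic}

Here we prove parts (4) and (5) of Theorem \ref{thm_main}. To say that $\xi$ is a \emph{chart} on $Z$ means that for every Lipschitz $u:Z\to\R$ and almost every $z$, there is a unique $a\in\R$ with
\begin{equation}\label{eq_diff}
u(w)-u(z)=a\,(\xi(w)-\xi(z))+o(d(w,z))\qquad(w\to z).
\end{equation}

An \emph{Alberti representation} \cite{Ba} is a decomposition $\mu=\int\mu_\gamma\,d\mathbb P(\gamma)$, where $\mathbb P$ is a measure on bilipschitz curves and $\mu_\gamma\ll\h^1|_\gamma$. By Fubini's theorem, $\mu=\int_Y\h^1|_{\gamma_y}\,dy$ is one. (In \cite{Ba} the curves have compact domains and $\mathbb P$ has mass $1$. To arrange this, cut the lines into unit segments, multiply $\mathbb P$ by a positive density of integral $1$, and divide $\mu_\gamma$ by that density.) A single representation by unit speed curves is \emph{universal} if there is $\delta>0$ such that every Lipschitz function $u$ satisfies
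$$
|(u\circ\gamma)'(s)|\geq\delta\Lip u(\gamma(s))
$$
for almost every $\gamma$ and $s$. Here $\Lip u(z)=\limsup_{w\to z}|u(w)-u(z)|/d(w,z)$.

\begin{theorem}\label{thm_chart}
The function $\xi$ is a chart on $Z$, and the curves $\gamma_y$ form a universal Alberti representation of $\mu$, with $\delta=1$.
\end{theorem}

\begin{proof}
Let $u$ be Lipschitz and $U=u\circ\pi$. Since $\pi$ is proper, (A1) and (A5) show that it maps $(\R\setminus T)\times Y$ homeomorphically onto $\xi^{-1}(\R\setminus T)$. So we may define a bounded Borel function $Du$ on $Z$ by
$$
Du(\pi(x,y))=\limsup_{l\to\infty}\,l\,\big(U(x+\tfrac1l,y)-U(x,y)\big)\qquad(x\notin T),
$$
and $Du=0$ on $\xi^{-1}(T)$. As $T$ is countable, for every $y$ we have
\begin{equation}\label{eq_line}
(u\circ\gamma_y)'(s)=Du(\gamma_y(s))\quad\text{for almost every }s .
\end{equation}

Since $\mu$ is doubling, almost every $z$ is a Lebesgue point of $Du$ \cite[Chapters 1--2]{He}. Fix such a point, put $a=Du(z)$ and $\tilde u=u-a\xi$, and let $L$ be the Lipschitz constant of $\tilde u$. By \eqref{eq_line}, $|Du-a|$ is a horizontal upper gradient of $\tilde u$. Theorem \ref{thm_pi} for $B=B(z,2r)$ then gives
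$$
\fint_B|\tilde u-\tilde u_B|\,d\mu\lesssim r\fint_{CB}|Du-a|\,d\mu=o(r)\qquad(r\to0).
$$
If $d(w,z)\leq r$ and $0<\eps<1$, we deduce that
$$
|\tilde u(w)-\tilde u_B|\leq L\eps r+\fint_{B(w,\eps r)}|\tilde u-\tilde u_B|\,d\mu\leq L\eps r+\eps^{-Q}o(r).
$$
Applying this to both $w$ and $z$, with $r=d(w,z)$, we get $\Lip\tilde u(z)\leq2L\eps$. Since $\eps$ is arbitrary, \eqref{eq_diff} holds. The number $a$ is unique, as one sees by letting $w$ tend to $z$ along a curve $\gamma_y$.

Finally, $\xi$ is $1$-Lipschitz, so \eqref{eq_diff} gives $\Lip u\leq|Du|$ at $\mu$-almost every point. By Fubini's theorem this holds almost everywhere on almost every $\gamma_y$. Universality now follows from \eqref{eq_line}.
\end{proof}

\section{The proof of Theorem \ref{thm_main} concluded}\label{sec_limits}

Corollary \ref{cor_adm} and Sections \ref{sec_dim}--\ref{sec_analytic} show that $X$ is complete and satisfies (1)--(5). It remains to prove (6). As usual, Gromov--Hausdorff limits are taken to be complete.

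Fix a nonprincipal ultrafilter $\om$ on $\N$. The \emph{ultralimit} of pointed metric spaces $(X_\nu,z_\nu)$ consists of the sequences $(w_\nu)$ with $\lim_\om d(w_\nu,z_\nu)<\infty$. The distance is $\lim_\om d(w_\nu,w_\nu')$, and sequences at distance zero are identified. A pointed Gromov--Hausdorff limit of proper spaces is isometric to their ultralimit \cite[Section 2.4]{KL}.

By self-similarity we may assume that $\lambda_\nu\in[1,m]$, after changing the basepoints. The limit is then a rescaling, by the factor $\lim_\om\lambda_\nu$, of an ultralimit of pointed copies of $X$. The assertions in (6) are unaffected by rescaling. So by Sections \ref{sec_dim}--\ref{sec_analytic}, the following lemma completes the proof.

\begin{lemma}
For any points $z_\nu\in X$, the ultralimit $Z$ of $(X,z_\nu)$ is the image of an admissible map.
\end{lemma}

\begin{proof}
Let $\pi:\R^n\to X$ be the quotient map, and put $a_\nu=\xi(z_\nu)$. The maps $\pi_\nu(x,y)=\pi(x+a_\nu,y)$ are admissible, with $\xi_\nu=\xi-a_\nu$.

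Let $Y$ be the set of sequences $y=(y_\nu)$ in $\R^k$ for which $(\pi_\nu(0,y_\nu))$ represents a point of $Z$. Put $|y-y'|=\lim_\om|y_\nu-y_\nu'|\in[0,\infty]$, and identify sequences at distance zero. The points at finite distance from $y$ are exactly the points $(y_\nu+h)$ with $h\in\R^k$. So $Y$ is a disjoint union of copies of $\R^k$. Define $1$-Lipschitz maps $\pi_\om:\R\times Y\to Z$ and $\xi_\om:Z\to\R$ by
$$
\pi_\om(x,y)=(\pi_\nu(x,y_\nu)),\qquad\xi_\om((w_\nu))=\lim\nolimits_\om\xi_\nu(w_\nu).
$$
They satisfy (A1). Suppose a sequence $(\pi_\nu(x_\nu,y_\nu))$ represents a point $w\in Z$. Then $x=\lim_\om x_\nu=\xi_\om(w)$ is finite. Since each $\pi_\nu$ is $1$-Lipschitz,
\begin{equation}\label{eq_lift}
y=(y_\nu)\in Y\quad\text{and}\quad\pi_\om(x,y)=w .
\end{equation}
In particular $\pi_\om$ is onto.

(A2) and (A3). Let $B=B((w_\nu),r)$ and $B_\nu=B(w_\nu,r)$. Number the $N$ boxes that cover $\pi_\nu^{-1}(B_\nu)$, and let $(t_\nu,v_\nu)$ be given by (A3) for $B_\nu$. Put $t=\lim_\om t_\nu$ and $v=(v_\nu)$. If $(x,y)\in\pi_\om^{-1}(B)$, then $(x,y_\nu)\in\pi_\nu^{-1}(B_\nu)$ for $\om$-almost every $\nu$. So for some $l\leq N$, the point $(x,y_\nu)$ lies in the $l$th box for $\om$-almost every $\nu$. The centers of the $l$th boxes then define a point of $\R\times Y$ within $\Lambda r$ of $(x,y)$, which proves (A2). For $\om$-almost every $\nu$ we also have $\pi_\nu(t_\nu,y_\nu)=\pi_\nu(t_\nu,y_\nu')$ with $|y_\nu'-v_\nu|^\al\leq\Lambda r$. By \eqref{eq_lift}, $y'=(y_\nu')$ belongs to $Y$, hence so does $v$, and $\pi_\om(t,y)=\pi_\om(t,y')$. This proves (A3).

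(A4). Let $t_\nu$ be given by (A4) for $\pi_\nu$ at $(x,y_\nu)$. By \eqref{eq_lift}, $t=\lim_\om t_\nu$ has the required property.

(A5). Let $T_j$ be the $\om$-limit of the cosets $m^{-j}\Z-a_\nu$ in the circle $\R/m^{-j}\Z$, and put $T=\bigcup_jT_j\subset\R$. Suppose that $x\notin T$ and $\pi_\om(x,y)=\pi_\om(x',y')$. Then $x'=x$ by (A1). For each $j$ we have
$$
\lim\nolimits_\om d\big(\pi_\nu(x,y_\nu),\pi_\nu(x,y_\nu')\big)=0<\lim\nolimits_\om\dist(x+a_\nu,m^{-j}\Z).
$$
So \eqref{eq_inj} gives $|y-y'|\leq M^{-j}$ for every $j$, and $y=y'$.
\end{proof}

\begin{thebibliography}{LLR17}

\bibitem[Bat15]{Ba}
D.~Bate, \emph{Structure of measures in Lipschitz differentiability spaces}, J. Amer. Math. Soc. \textbf{28} (2015), 421--482.

\bibitem[BP99]{BP}
M.~Bourdon and H.~Pajot, \emph{Poincar\'e inequalities and quasiconformal structure on the boundary of some hyperbolic buildings}, Proc. Amer. Math. Soc. \textbf{127} (1999), 2315--2324.

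\bibitem[Che99]{Ch}
J.~Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. \textbf{9} (1999), 428--517.

\bibitem[EL26]{EL}
S.~Eriksson-Bique and E.~Le Donne, \emph{Non-smooth sub-Riemannian manifolds with non-integer dimension and a Poincar\'e inequality}, arXiv:2610.17863.

\bibitem[EPS24]{EPS}
S.~Eriksson-Bique, A.~Pinamonti and G.~Speight, \emph{Universal differentiability sets in Laakso space}, arXiv:2406.07660.

\bibitem[Hei01]{He}
J.~Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, New York, 2001.

\bibitem[HK98]{HK}
J.~Heinonen and P.~Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. \textbf{181} (1998), 1--61.

\bibitem[HW41]{HW}
W.~Hurewicz and H.~Wallman, \emph{Dimension theory}, Princeton University Press, 1941.

\bibitem[KL97]{KL}
B.~Kleiner and B.~Leeb, \emph{Rigidity of quasi-isometries for symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES \textbf{86} (1997), 115--197.

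\bibitem[KS15]{KS}
B.~Kleiner and A.~Schioppa, \emph{PI spaces with analytic dimension $1$ and arbitrary topological dimension}, arXiv:1504.06646.

\bibitem[Laa00]{La}
T.~J. Laakso, \emph{Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality}, Geom. Funct. Anal. \textbf{10} (2000), 111--123.

\bibitem[LM00]{LM}
E.~Lanconelli and D.~Morbidelli, \emph{On the Poincar\'e inequality for vector fields}, Ark. Mat. \textbf{38} (2000), 327--342.

\bibitem[LS05]{LS}
U.~Lang and T.~Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005), no.~58, 3625--3655.

\bibitem[LLR17]{LLR}
E.~Le Donne, S.~Li and T.~Rajala, \emph{Ahlfors-regular distances on the Heisenberg group without biLipschitz pieces}, Proc. Lond. Math. Soc. \textbf{115} (2017), 348--380.

\bibitem[LR15]{LR}
E.~Le Donne and T.~Rajala, \emph{Assouad dimension, Nagata dimension, and uniformly close metric tangents}, Indiana Univ. Math. J. \textbf{64} (2015), 21--54.

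\bibitem[Var87]{Va}
N.~Th. Varopoulos, \emph{Fonctions harmoniques sur les groupes de Lie}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{304} (1987), 519--521.

\end{thebibliography}

\end{document}
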